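\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\An}{\mathbb A}
\newcommand{\cS}{\mathcal S}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Bieberbach problem in an annulus]{The Bieberbach problem in an annulus:\\ Laurent coefficients and logarithmic area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loewner's method was created for the Bieberbach conjecture and was later carried over to the annulus. We study the coefficient problem itself in that setting, for univalent functions in $\{r<|z|<1\}$ that preserve the inner circle. The role of the Koebe function is played by the Gr\"otzsch slit mapping. We prove that there is an absolute constant $r_0>0$ such that, for $r\le r_0$, this mapping maximizes every Laurent coefficient of positive even index. For odd $n$ it is never extremal, and for $r\le r_0$ it misses the maximum by a quantity of exact order $n^{-3}$. A restriction on $r$ is necessary, but the mapping is asymptotically extremal in every annulus. We also extend de Branges' sum of squares to the Komatu--Loewner equation and obtain the sharp bound for the logarithmic area for all $r$.
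\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Loewner Theory and the coefficient problem}
Let $\cS$ be the class of univalent functions $F(z)=z+a_2z^2+\dots$ in the unit disk $\D$, and let $K(z):=z/(1-z)^2$ be the Koebe function. Loewner~\cite{Loewner} introduced his differential equation to attack the conjecture $|a_n|\le n$, and de Branges~\cite{dB} used it to prove that conjecture.

Komatu~\cite{Komatu} and Goluzin~\cite{Goluzin} extended the method to slit mappings of an annulus. Contreras, D\'{\i}az-Madrigal and Gumenyuk~\cite{CDG1,CDG2} developed it into a general theory of evolution families, vector fields and Loewner chains over expanding annuli. The method is thus as complete in the annulus as it is in the disk. Its main application, however, has had no doubly connected counterpart.

Much is known about growth, covering and distortion in an annulus, from the work of Gr\"otzsch onwards; see \cite{Kubo,DS,Huckemann} and, for recent results, \cite{Dubinin}. Estimates for the coefficients of univalent Laurent series were studied as early as 1954 by Nehari and Schwarz~\cite{NS}. As far as we know, the sharp bound in the full class defined below has not been found for any index $n\ge2$.

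The closest result known to us concerns a different class. Prokhorov~\cite{Prokhorov} proved that, for a given even $n$ and large $M$, the Pick function maximizes $|a_n|$ among the functions $F\in\cS$ with $|F|<M$, and that this fails for odd $n$. We shall meet the same dependence on parity. An essential point for us is that one threshold serves all indices.

\subsection{The problem and the main results}
For $r\in(0,1)$ let $\An_r:=\{r<|z|<1\}$. Denote by $\cS_r$ the class of univalent functions
$$
f(z)=\sum_{n\in\Z}a_n(f)z^n,\qquad z\in\An_r,
$$
such that $|f|>r$, and $|f(z)|\to r$ as $|z|\to r$. The \emph{Gr\"otzsch function} $G_r\in\cS_r$ maps $\An_r$ onto $\{|w|>r\}$ slit along a ray of the negative axis, with $G_r(r)=r$. For $n\ge1$ its coefficients are
\begin{equation}\label{An}
A_n(r):=a_n(G_r)=\frac{\alpha_r\,n}{1-r^{4n}},\qquad
\alpha_r=\prod_{j\ge1}\Big(\frac{1-r^{4j-2}}{1-r^{4j}}\Big)^4 .
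\end{equation}
Put $B_n(r):=\sup\{|a_n(f)|:f\in\cS_r\}$. The analogue of Bieberbach's question is the following.

\medskip
\noindent{\bf Problem:} \emph{to decide whether $B_n(r)=A_n(r)$.}
\medskip

Our main result gives the answer for thick annuli.

\begin{theorem}\label{T1}
There are absolute constants $r_0>0$ and $C>0$ such that the following holds for all $r\in(0,r_0]$ and all $f\in\cS_r$.
\begin{enumerate}
\item[(i)] For every even $n\ge2$,
$$|a_n(f)|\le \frac{\alpha_r\,n}{1-r^{4n}}.$$
Equality holds if and only if $f(z)=e^{i\theta_1}G_r(e^{i\theta_2}z)$ with real $\theta_1,\theta_2$.
\item[(ii)] For every odd $n\ge1$, we have $|a_n(f)|\le A_n(r)+Cr^2n^{-3}$.
\end{enumerate}
\end{theorem}

As $r\to0$, this becomes the inequality $|a_n|\le n$ in $\cS$. We use de Branges' theorem, so this is not a new proof of it. The next theorem applies to every annulus. It shows in particular that the order $n^{-3}$ is exact and that a restriction on $r$ is unavoidable.

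\begin{theorem}\label{T2}
Let $r\in(0,1)$. Then:
\begin{enumerate}
\item[(i)] $B_n(r)/A_n(r)\to1$ as $n\to+\infty$;
\item[(ii)] there is $c(r)>0$ such that $B_n(r)\ge A_n(r)+c(r)n^{-3}$ for all odd $n\ge1$;
\item[(iii)] if $r\ge1/3$, then $B_n(r)>A_n(r)$ also for all sufficiently large even $n$.
\end{enumerate}
\end{theorem}

For the logarithmic area, in contrast, the Gr\"otzsch function is always extremal.

\begin{theorem}\label{T3}
For all $0<r<\rho<1$ and all $f\in\cS_r$,
$$
\iint_{r<|z|<\rho}\Big|\frac{f'(z)}{f(z)}-\frac1z\Big|^2dx\,dy\le
\iint_{r<|z|<\rho}\Big|\frac{G_r'(z)}{G_r(z)}-\frac1z\Big|^2dx\,dy .
$$
\end{theorem}

The limit case $r=0$ is Bazilevich's conjecture, which was settled by de Branges' theorem; see~\cite{AD}. We prove Theorem~\ref{T3} directly in the annulus. Along an evolution family, the derivative of a suitably transported logarithmic area is a sum of squares plus a term independent of the family.

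The paper is arranged as follows. In Section~\ref{S2} we attach a function $F\in\cS$ to each $f\in\cS_r$. In Section~\ref{S3} we show that $n-|a_n(F)|$ controls the deviation of $F$ from the Koebe function linearly and uniformly in $n$. In Section~\ref{S4} we show that, for small $r$, the passage from $F$ to $f$ recovers only a small part of this deficit. This gives Theorem~\ref{T1}. Theorem~\ref{T2}(i) is proved in the same section. Section~\ref{S5} contains the proof of Theorem~\ref{T3}, and the examples of Section~\ref{S6} prove the rest of Theorem~\ref{T2}. Section~\ref{S7} lists what remains open.

Unless stated otherwise, $c$ and $C$ denote positive absolute constants that may change from line to line. Classical facts about $\cS$ can be found in~\cite{Duren}.

\section{Univalent functions in an annulus}\label{S2}

By reflection, each $f\in\cS_r$ extends to a zero-free univalent function in $\An_{r^2}$ that maps $\{|z|=r\}$ onto itself with degree one. After multiplying $f$ by a unimodular constant we therefore have
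\begin{equation}\label{logf}
\log\frac{f(z)}z=\sum_{k\ge1}\big(c_kz^k-\bar c_kr^{2k}z^{-k}\big).
\end{equation}
We then call $f$ \emph{normalized}. A \emph{rotation} of $f$, or of $F\in\cS$, is a function $e^{-i\theta}f(e^{i\theta}z)$.

\begin{lemma}\label{Lweld}
Every $f\in\cS_r$ can be written as $f=\Psi\circ F$, where $F\in\cS$ and $\Psi$ maps $\widehat\C\setminus F(r\overline\D)$ conformally onto $\{|w|>r\}\cup\{\infty\}$, with $\Psi(\infty)=\infty$. Moreover, $\alpha:=\Psi'(\infty)$ satisfies
\begin{equation}\label{crude}
|\alpha|\le4,\qquad |f-\alpha F|\le r+4K(r)\quad\text{in }\An_r .
\end{equation}
\end{lemma}

\begin{proof}
Glue $\D$ to $\{|w|>r\}\cup\{\infty\}$ by identifying $z\in\An_r$ with $f(z)$. This is a welding of two disks along an analytic diffeomorphism, so the result is conformally a sphere. A suitably normalized uniformizing map equals $F$ in the first chart and $\Psi^{-1}$ in the second. The set $F(r\overline\D)$ contains the disk of radius $r/4$ about $0$ and lies in the closed disk of radius $K(r)$. Its capacity is $r/|\alpha|$, so $|\alpha|\le4$. The maximum principle for $\Psi(\omega)-\alpha\omega$ gives the second estimate.
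\end{proof}

Conversely, each $F\in\cS$ produces a function $\Psi\circ F\in\cS_r$, and rotations of $F$ correspond to rotations of $f$. By symmetry, the choice $F=K$ with $\Psi'(\infty)>0$ produces $G_r$. Let $\alpha_r$ be the corresponding value of $\alpha$, and let $(-\infty,-rP]$, $P=P(r)>1$, be the slit omitted by $G_r$.

We verify~\eqref{An}. By reflection, $G_r$ is meromorphic in $\C\setminus\{0\}$ and
\begin{equation}\label{sym}
G_r(1/z)=G_r(z),\qquad G_r(r^2z)=r^2/G_r(z).
\end{equation}
It has double poles at $r^{4j}$ and double zeros at $r^{4j+2}$, $j\in\Z$, and $G_r-\alpha_rK$ is regular at $1$. If $\Theta$ is meromorphic in $\C\setminus\{0\}$, regular for $r\le|z|<1$, and $\Theta(r^4z)=\Theta(z)$, then its Laurent coefficients in $\An_r$ satisfy
\begin{equation}\label{res}
(1-r^{4n})\,a_n(\Theta)=-\sum_{r<|z|<r^{-3}}\operatorname{Res}\big(\Theta(z)z^{-n-1}\big).
\end{equation}
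For $\Theta=G_r$ this is the first formula in~\eqref{An}. The function $zG_r'/G_r$ changes sign under $z\mapsto r^2z$, and the same argument gives
\begin{equation}\label{ckG}
c_k(G_r)=\frac{2}{k(1+r^{2k})}.
\end{equation}
Since $G_r(r)=r$, the function $G_r$ is normalized. Letting $z\to\pm1$ in~\eqref{logf}, we obtain the product for $\alpha_r$ in~\eqref{An}, and
\begin{equation}\label{P}
P(r)=\frac1{4r}\prod_{j\ge1}\Big(\frac{1+r^{4j-2}}{1+r^{4j}}\Big)^4 .
\end{equation}

We also need Gr\"otzsch's growth theorem:
\begin{equation}\label{growth}
|f(y)|\le G_r(y),\qquad f\in\cS_r,\quad r\le y<1.
\end{equation}
To see it, note that $G_r$ maps $\An_{r^2}$, cut along the negative axis, onto $\C\setminus(-\infty,0]$. The function $f\circ G_r^{-1}$ is univalent and zero-free there. By Koebe's quarter theorem, $|f\circ G_r^{-1}(X)|/X$ does not increase for $X>0$, and it equals $1$ at $X=r$.

\section{Univalent functions in the disk: deviation from the Koebe function}\label{S3}

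\subsection{Two uniform estimates}
For $F\in\cS$ and $x\in(-1,1)$ put
\begin{gather*}
\delta(z):=\log\frac{F(z)}{K(z)}=\sum_{k\ge1}\delta_kz^k,\qquad
v(z):=\frac1{F(z)}-\frac1{K(z)}=\sum_{k\ge0}v_kz^k,\\
V(x):=-\Re\delta(x),\qquad h(x):=1-e^{-V(x)},\qquad \eps:=2-\Re a_2(F).
\end{gather*}
For $x>0$, let $\hat V(x)$ and $\hat h(x)$ be the minima of $V(x)$ and $h(x)$ over all rotations of $F$. Thus $\hat h(x)=1-\max_{|z|=x}|F(z)|/K(x)$. We write $x_n:=1-1/n$.

\begin{theorem}\label{Tstab}
There are absolute constants $c_0,C_0>0$ such that, for $F\in\cS$ and $n\ge2$,
$$
\frac{|a_n(F)|}{n}\le
\begin{cases}
1-c_0\hat h(x_n),& n\text{ even},\\
1-c_0\hat h(x_n)+C_0n^{-4},& n\text{ odd}.
\end{cases}
$$
Moreover,
\begin{equation}\label{far}
|a_n(F)|\le n\exp\big(1-\hat V(x_n)/8\big).
\end{equation}
\end{theorem}

\begin{proposition}\label{Pv}
Let $F\in\cS$. Then:
\begin{enumerate}
\item[(a)] $|v_0|^2+\sum_{k\ge1}k|v_k|^2\le20\eps$, and $|\Re v_k|\le C(k+1)^2\eps$ for all $k\ge0$;
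\item[(b)] if $x\in[1/2,1)$ and $h(x)\le1/2$, then $x^k|\Re v_k|\le Ch(x)/(1-x)$ for all $k\ge0$.
\end{enumerate}
\end{proposition}

For fixed $n$, linear estimates near the Koebe function and their dependence on parity go back to Bombieri~\cite{Bombieri}. Aharonov and Bshouty~\cite{AB} proved that $n-|a_n|\ge c(2-|a_2|)/n$ for even $n$; we need the factor $n$ in place of $1/n$. Stability estimates that are uniform in $n$ are also the basis of recent work on the Zalcman conjecture by Zhang~\cite{Zhang} and by Cheung, Hu and Tang (described in~\cite{Zhang}). Identity~\eqref{VDQ} and Lemma~\ref{LMilin} below, as well as comparisons of deficits at different radii, appear in~\cite{Zhang}, and we claim no novelty for them. We give proofs in the form we need.

\subsection{Auxiliary statements}
Write $\log(F(z)/z)=2\gamma(z)=2\sum\gamma_kz^k$ and $e^{\gamma(z)}=\sum\beta_kz^k$, so that $\gamma_k=1/k+\delta_k/2$. De Branges' theorem states that the Milin sums
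$$
M_m:=\sum_{k=1}^{m-1}(m-k)\Big(\frac1k-k|\gamma_k|^2\Big),\qquad m\ge1,
$$
are non-negative. For $x\in(-1,1)$ define
\begin{gather*}
D(x):=\sum_{k\ge1}\Big(\frac1k-k|\gamma_k|^2\Big)x^k=(1-x)^2\sum_{m\ge1}M_mx^{m-1},\\
Q(x):=\frac14\sum_{k\ge1}k|\delta_k|^2x^k,\qquad I(x):=(1-x)\sum_{k\ge0}|\beta_k|^2x^k .
\end{gather*}
The quantities $M_m$, $D$ and $I$ are invariant under rotations. Expanding $|\gamma_k|^2$ gives
\begin{equation}\label{VDQ}
V(x)=D(x)+Q(x).
\end{equation}
For $x>0$ both terms are non-negative. By the Cauchy--Schwarz inequality,
\begin{equation}\label{delta}
|\delta(z)|^2\le4V(x)\log\frac1{1-x},\qquad |z|=x .
\end{equation}
Furthermore, $|D(-x)|\le4D(x)/(1-x)^2$ and $|Q(-x)|\le Q(x)$. Together with the growth theorem this yields
\begin{equation}\label{minus}
0\le\Re\delta(-x)\le\frac{4V(x)}{(1-x)^2},\qquad 0<x<1 .
\end{equation}

\begin{lemma}\label{LHarnack}
The function $h$ is non-decreasing on $[0,1)$. Moreover, $c\eps\le h(1/2)\le C\eps$, and $h(\sqrt x)\le Ch(x)$ for $x\in[1/2,1)$.
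\end{lemma}

Taking minima over rotations shows that $\hat h$ is also non-decreasing and satisfies the last inequality.

\begin{proof}
We use the variable $\tau$, where $x=\tanh\tau$. Let $a(\tau)$ and $b(\tau)$ be the second and third coefficients of the Koebe transform
$$
z\mapsto\frac{F\big((z+x)/(1+xz)\big)-F(x)}{(1-x^2)F'(x)} .
$$
Then $a=\frac12(1-x^2)F''(x)/F'(x)-x$ and $a'=3b-2a^2-1$. Put $\eps(\tau):=2-\Re a(\tau)$, so that $\eps(0)=\eps$. From $|a|\le2$ we get
\begin{equation}\label{a2}
\Re a^2=2(\Re a)^2-|a|^2\ge4-8\eps(\tau).
\end{equation}
With $|b|\le3$ and $|b-a^2|\le1$, this gives $-8\eps(\tau)\le\Re a'\le16\eps(\tau)$. Hence
\begin{equation}\label{Gron}
|\eps'(\tau)|\le16\eps(\tau).
\end{equation}
The function
$$
h_1:=1-\frac{|F'(x)|}{K'(x)}=1-\exp\Big(-2\int_0^\tau\eps(\sigma)\,d\sigma\Big)
$$
is non-decreasing. By~\eqref{Gron}, $h_1(1/4)\ge c\eps$, $h_1(1)\le C\eps$, and $h_1(\tau+1)\le Ch_1(\tau-1/4)$ for $\tau\ge1/2$.

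The distortion estimate $|F'/F|\le K'/K$ gives $h\le h_1$. Also,
$$
\frac{dh}{d\tau}\ge(1-x^2)\frac{K'(x)}{K(x)}(h_1-h)\ge4(h_1-h)\ge0 .
$$
Integration yields $h(\tau)\ge(1-e^{-1})h_1(\tau-1/4)$ for $\tau\ge1/4$. To conclude, note that $x=1/2$ corresponds to a value $\tau\in(1/2,1)$, and that replacing $x$ by $\sqrt x$ increases $\tau$ by less than $1$.
\end{proof}

\begin{lemma}\label{LOPS}
For $x\in(0,1)$ we have $e^{-\hat V(x)}\le I(x)\le e^{-\hat V(x)/8}$.
\end{lemma}

\begin{proof}
The lower bound is the Cauchy--Schwarz inequality for $F(z)/z=(\sum\beta_kz^k)^2$.

For the upper bound we use the Dirichlet product $\langle\phi,\psi\rangle:=\sum_{k\ge1}k\phi_k\bar\psi_k$ and the functions $\ell_a(z):=-\log(1-az)$, $a\in\D$. Let $dm$ be normalized arc length on the unit circle $\T$. Osgood, Phillips and Sarnak~\cite{OPS} (see also \cite[Theorem~6.1]{CH}) proved that, for $\psi$ holomorphic on $\overline\D$,
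$$
\int_\T z|e^\psi|^2dm=0\quad\Longrightarrow\quad
\log\int_\T|e^\psi|^2dm\le2\Re\psi(0)+\tfrac12\|\psi\|^2 .
$$

Put $s:=\sqrt x$ and $\phi(z):=\gamma(sz)$. Let $\bar a\in\D$ be the conformal barycenter~\cite{DE} of the measure $|e^\phi|^2dm$, and define $\mu$ by $\mu^{-1}(z)=(z-\bar a)/(1-az)$. By the definition of the barycenter, $\psi:=\phi\circ\mu+\frac12\log\mu'$ satisfies the hypothesis above. We have $\psi\circ\mu^{-1}=\phi-\ell_a+\frac12\|\ell_a\|^2$. With $E:=\|\phi-\ell_a\|^2$, this gives $\|\psi\|^2=E$ and
$$2\Re\psi(0)=2\Re\langle\phi,\ell_a\rangle-\|\ell_a\|^2=\|\phi\|^2-E.$$
Since $\int|e^\psi|^2dm=\int|e^\phi|^2dm=I(x)/(1-x)$ and $\|\phi\|^2=\|\ell_s\|^2-D(x)$, we conclude that
\begin{equation}\label{DE}
-\log I(x)\ge D(x)+E/2 .
\end{equation}

Rotate $F$ so that $a\ge0$. By the growth theorem, $\Re\langle\phi,\ell_a\rangle=\Re\gamma(as)\le\langle\ell_s,\ell_a\rangle$. Hence $\|\ell_s-\ell_a\|^2\le E+D(x)$, and so
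$$Q(x)=\|\phi-\ell_s\|^2\le4E+2D(x).$$
By~\eqref{VDQ} and~\eqref{DE}, $\hat V(x)\le3D(x)+4E\le-8\log I(x)$.
\end{proof}

\begin{lemma}\label{LMilin}
Put $S_m:=\sum_{k<m}|\beta_k|^2$ and $L_m:=\log(m/S_m)-M_m/m$. Then:
\begin{enumerate}
\item[(a)] $0=L_1\le L_2\le\dots$, and $|a_n(F)|\le S_n$;
\item[(b)] $\sum mM_m\le n^2M_n$, where the sum is over $m\le n$ with $m\equiv n\pmod2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the argument of Lebedev and Milin. Let $T_m:=\sum_{k\le m}k^2|\gamma_k|^2$. From $m\beta_m=\sum_{k=1}^mk\gamma_k\beta_{m-k}$ we get $m^2|\beta_m|^2\le T_mS_m$. Therefore
$$
\frac{S_{m+1}}{m+1}\le\frac{S_m}m\Big(1+\frac{T_m-m}{m(m+1)}\Big)
\le\frac{S_m}m\exp\Big(\frac{M_m}m-\frac{M_{m+1}}{m+1}\Big).
$$
The bound for $a_n(F)$ follows from $a_n(F)=\sum_{k<n}\beta_k\beta_{n-1-k}$.

For (b) we use Weinstein's form of de Branges' theorem (\cite{Weinstein}; see also \cite[Lemma~1.7]{Zhang}). There are functions $X_k(t)\ge0$, depending on $F$ but not on $m$, such that
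$$M_m=\sum_{k\ge1}\int_0^\infty X_k(t)\Lambda^m_k(t)\,dt .$$
Here $\Lambda_k^m(t)$ is the $k$-th Fourier coefficient of $\theta\mapsto U_{m-1}(1-e^{-t}+e^{-t}\cos\theta)$, and $U_{m-1}=C^{1}_{m-1}$ is the Chebyshev polynomial of the second kind. By the addition theorem, the corresponding Fourier coefficients of each Legendre polynomial $P_l$ are non-negative. So it suffices to show that $n^2U_{n-1}-\sum mU_{m-1}$ has non-negative Legendre coefficients.

This polynomial is $n^2C^1_N-C^2_N$, where $N:=n-1$. Gegenbauer's connection formula \cite[\S18.18]{NIST} reads
$$
C_N^\lambda=\sum_{0\le j\le N/2}\frac{(\lambda-\frac12)_j\,(\lambda)_{N-j}}{j!\,(\frac32)_{N-j}}\,(2N-4j+1)\,P_{N-2j}.
$$
The ratio of the coefficients for $\lambda=2$ and $\lambda=1$ is $(2j+1)(N-j+1)\le n^2$.
\end{proof}

\subsection{Proofs}

\begin{proof}[\bf Proof of Theorem~\ref{Tstab}]
We have $|a_n(F)|\le S_n\le x_n^{1-n}\,nI(x_n)\le e\,nI(x_n)$. Thus~\eqref{far} follows from Lemma~\ref{LOPS}, and we may assume that $\hat V(x_n)\le16$ and $a_n(F)\ne0$. Put $\eta:=\log(n/|a_n(F)|)$. By Lemma~\ref{LMilin}(a), $M_n/n+L_n\le\eta$. It suffices to prove that
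\begin{equation}\label{goal}
\hat h(x_n)\le C\eta\quad(n\text{ even}),\qquad \hat h(x_n)\le C(\eta+n^{-4})\quad(n\text{ odd}).
\end{equation}

\noindent\underline{Step 1}. Let $B\ge2$ be a large absolute constant, to be chosen later, and suppose that $n\ge2B^2$. In this step, $C$ does not depend on $B$. Put
$$N:=n/B,\qquad x:=1-1/N,\qquad x':=1-B/N,\qquad y:=\sqrt x .$$
Then $1/2\le x'<x<y\le x_n$. Rotate $F$ so that $V(x)=\hat V(x)=:d$. By Lemma~\ref{LHarnack}, $V(x')\le d\le16$ and $\hat V(y)\le Cd$.

Let $R_m:=m-S_m$. Then $0\le R_m\le M_m+mL_m$, and Lemma~\ref{LOPS} gives
\begin{equation}\label{low}
\sum_{m\ge1}R_mx^{m-1}=\frac{1-I(x)}{(1-x)^2}\ge N^2(1-e^{-d/8})\ge\frac{N^2d}{20}.
\end{equation}
We estimate three ranges of indices. Since $1-I(y)$ and $D(y)$ are at most $\hat V(y)$,
$$
\sum_{m>n}(R_m+M_m)x^{m-1}\le y^n\,\frac{2\hat V(y)}{(1-y)^2}\le Ce^{-B/2}N^2d .
$$
Since $(x')^{m-1}\ge1/4$ for $m\le N/B$,
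$$
\sum_{m\le N/B}M_m\le\frac{4D(x')}{(1-x')^2}\le4B^{-2}N^2d .
$$
Finally, by Lemma~\ref{LMilin}(b),
$$
\sum_{\substack{N/B<m\le n\\ m\equiv n\ (2)}}M_m\le\frac BNn^2M_n\le B^4N^2\eta .
$$
The indices of the other parity are handled by the identity
$$
\sum_{m\ge1}M_mx^{m-1}=2\sum_{m\equiv n\ (2)}M_mx^{m-1}+(-1)^n\frac{D(-x)}{(1+x)^2}.
$$
Also, $\sum_{m\le n}mL_mx^{m-1}\le N^2\eta$. Inserting all this into~\eqref{low}, we obtain
\begin{equation}\label{master}
\frac d{20}\le C\big(B^{-2}+e^{-B/2}\big)d+3B^4\eta+\frac{(-1)^nD(-x)}{N^2(1+x)^2}.
\end{equation}

\noindent\underline{Step 2}. By~\eqref{VDQ}, $D(-x)=-\Re\delta(-x)-Q(-x)$. So~\eqref{minus} gives $D(-x)\le d$, which is the bound needed for even $n$. For odd $n$ we use
$$
|\delta(-x)-\delta(-x')|^2\le4Q(x)\sum_{k\ge1}\frac{x^k-(x')^k}k\le4d\log B .
$$
Combined with~\eqref{minus} at the point $x'$, this gives
$$-D(-x)\le d+4B^{-2}N^2d+2\sqrt{d\log B}.$$
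Since $N\ge B$, we can now fix $B$ so large that the terms linear in $d$ on the right of~\eqref{master} add up to at most $d/40$. Then $d\le C\eta$ for even $n$. For odd $n$ we get $d\le C\eta+Cn^{-2}\sqrt d$, and hence $d\le C(\eta+n^{-4})$. A bounded number of applications of Lemma~\ref{LHarnack} gives $\hat h(x_n)\le C\hat h(x)\le Cd$. This proves~\eqref{goal} for $n\ge2B^2$.

\smallskip
\noindent\underline{Step 3}. Let $n<2B^2$. For odd $n$, \eqref{goal} is trivial. For even $n$, rotate $F$ so that $a_2(F)\ge0$. Then $\eps\le2M_2\le n^2M_n\le n^3\eta$ by Lemma~\ref{LMilin}(b), and $\hat h(x_n)\le C\eps$ by Lemma~\ref{LHarnack}.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{Pv}]
We have $v_0=2-a_2$ and $v_1=a_2^2-a_3-1$. Thus $\Re v_0=\eps$ and $|v_0|^2\le4\eps$. The area theorem, \eqref{a2} and $|a_3|\le3$ give
$$\sum_{k\ge1}k|v_k|^2\le-2\Re v_1\le16\eps .$$

Let $z=xe^{i\theta}$ with $0<x<1$ and $0<\theta<\pi$. Put
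$$w(\theta):=\sum_{k\ge1}v_kx^k\sin k\theta,\qquad Y:=2(1/x-x)\sin\theta .$$
Then $1/F(z)-1/F(\bar z)=i(2w-Y)$. Goluzin's two-point distortion theorem \cite[Ch.~4]{Duren} states that
$$
\Big|\frac1{F(z_1)}-\frac1{F(z_2)}\Big|\ge(1-x^2)\Big|\frac1{z_1}-\frac1{z_2}\Big|,\qquad |z_1|=|z_2|=x .
$$
For the pair $z,\bar z$ it becomes $|2w-Y|\ge Y$. Therefore
\begin{equation}\label{onesided}
\Re w(\theta)\le\frac{|w(\theta)|^2}{Y}\le\frac{|w(\theta)|^2}{(1-x)\sin\theta}.
\end{equation}
Since $|\Re w|=2(\Re w)_+-\Re w$, it follows that
$$
\int_0^\pi|\Re w|\sin\theta\,d\theta\le\frac2{1-x}\int_0^\pi|w|^2d\theta+\frac\pi2|\Re v_1|\le\frac{C\eps}{1-x}.
$$
Now use $|\sin k\theta|\le k\sin\theta$ and take $x=1-1/(k+1)$. This completes the proof of (a).

For (b) we need the Hardy inequality
\begin{equation}\label{Hardy}
\int_0^\pi\frac{|w(\theta)|^2}{\sin\theta}\,d\theta\le\pi^2\sum_{k\ge1}k|v_k|^2 .
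\end{equation}
To prove it, note that $w$ is odd and that $|e^{i\theta}-e^{i\phi}|\le|e^{i\theta}-e^{-i\phi}|$ for $\theta,\phi\in(0,\pi)$. By Douglas' formula,
\begin{multline*}
2\pi^2\sum_{k\ge1}k|v_k|^2x^{2k}
=\iint_{(-\pi,\pi)^2}\frac{|w(\theta)-w(\phi)|^2}{|e^{i\theta}-e^{i\phi}|^2}\,d\theta\,d\phi\\
\ge\iint_{(0,\pi)^2}\frac{2|w(\theta)|^2}{|e^{i\theta}-e^{-i\phi}|^2}\,d\theta\,d\phi
=2\int_0^\pi\frac{|w(\theta)|^2}{\sin\theta}\,d\theta .
\end{multline*}
From~\eqref{onesided} and~\eqref{Hardy} we get
\begin{equation}\label{L1}
\int_0^\pi|\Re w|\,d\theta\le\frac{C\eps}{1-x}-\int_0^\pi\Re w\,d\theta
=\frac{C\eps}{1-x}+\int_0^x\Re\big(v(-y)-v(y)\big)\frac{dy}y .
\end{equation}

For $y\le1/2$ the last integrand is at most $C\eps$, by (a). Let $1/2\le y\le x$, and write $v=(e^{-\delta}-1)/K$. Since $\Re\delta(-y)\ge0$ and $1\le e^{V(y)}\le2$,
$$
\Re v(-y)\le C\big(\Re\delta(-y)+|\delta(-y)|^2\big),\qquad -\Re v(y)\le C|\delta(y)|^2 .
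$$
By~\eqref{delta} and~\eqref{minus}, both are at most $CV(x)/(1-y)^2$. As $V(x)\le2h(x)$ and $\eps\le Ch(x)$, the right side of~\eqref{L1} is at most $Ch(x)/(1-x)$. The numbers $x^k\Re v_k$, $k\ge1$, are the sine coefficients of $\Re w$, and $\Re v_0=\eps$. This proves (b).
\end{proof}

\section{Upper bounds for the Laurent coefficients}\label{S4}

\subsection{Thick annuli}
Let $f\in\cS_r$ be normalized, take $F$ and $\Psi$ from Lemma~\ref{Lweld}, and put $g:=1/F$. Write
$$\Psi(\omega)=\omega\,e^{L(1/\omega)}=\alpha\omega+H(1/\omega).$$
The functions $L(u)$ and $H(u)$ are holomorphic for $|u|<1/K(r)$. We choose the branch of $L$ so that
\begin{equation}\label{fH}
\log\frac{f(z)}z=L(g(z))-\log\big(zg(z)\big),\qquad f=\alpha F+H\circ g .
\end{equation}
Let $g_*(z)=z+1/z-2$, $L_*$ and $H_*$ be the corresponding objects for $G_r$. For a holomorphic function $\phi$ put $\phi^\sharp(z):=\overline{\phi(\bar z)}$ and $\phi^\pm:=(\phi\pm\phi^\sharp)/2$.

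The next lemma says that $\Psi$ differs from its Gr\"otzsch counterpart by $O(r^2\sqrt\eps)$, and that the symmetric part of the difference is only $O(r^2\eps)$.

\begin{lemma}\label{Lsmall}
There is an absolute constant $r_1>0$ such that, for $r\le r_1$ and $|u|<20$,
\begin{gather*}
|\alpha_r-1|+|H_*(u)|\le Cr^2,\qquad |\alpha-\alpha_r|+|H(u)-H_*(u)|\le Cr^2\sqrt\eps,\\
|\Re\alpha-\alpha_r|+|H^+(u)-H_*(u)|\le Cr^2\eps .
\end{gather*}
\end{lemma}

\begin{proof}
The first estimate does not involve $f$, and the others are trivial if $\eps=0$. So let $\eps\in(0,4]$, and consider the holomorphic family
$$g_\lambda:=g_*+\lambda v^-+\lambda^2v^+,\qquad |\lambda|<\Lambda:=3/\sqrt\eps .$$
It satisfies $g_0=g_*$, $g_1=g$ and $g_{-1}=g^\sharp$. By Proposition~\ref{Pv}(a), $|g_\lambda-g_*|\le C$ for $|z|\le1/2$. Hence there is an absolute constant $\kappa\in(0,1/10]$ such that $|zg_\lambda(z)-1|\le1/2$ for $|z|\le\kappa$.

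Put $U:=2/\kappa\ge20$. Then $|g_\lambda|<U$ on $\{|z|=\kappa\}$. For $|u|<U$ define the Faber polynomials $\Phi_k$ by
$$-\log\big(z(g_\lambda(z)-u)\big)=\sum_{k\ge1}\Phi_k(u,\lambda)\frac{z^k}k .$$
For $|z|\le\kappa/8$ we have $|z(g_\lambda-u)-1|\le3/4$, so $|\Phi_k|\le C^k$.

Consider the space of bounded holomorphic functions $X(u,\lambda)$ on the bidisk $|u|<U$, $|\lambda|<\Lambda$. Define an affine operator on it by
$$
(\mathcal TX)(u,\lambda):=-\sum_{k\ge1}\frac{r^{2k}\Phi_k(u,\lambda)}{2\pi i}
\oint_{|z|=\kappa}\Big(X\big(g_{-\lambda}(z),-\lambda\big)-\log\big(zg_{-\lambda}(z)\big)\Big)\frac{dz}{z^{k+1}} .
$$
For small $r$, both $\|\mathcal T0\|_\infty$ and the norm of the linear part are at most $Cr^2$. So $\mathcal T$ has a unique fixed point $X$, and $\|X\|_\infty\le Cr^2$. The fixed point is also unique when $\lambda$ is restricted to $\{0\}$ or to $\{1,-1\}$.

We claim that
\begin{equation}\label{ident}
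X(\cdot,1)=L,\qquad X(\cdot,-1)=L^\sharp,\qquad X(\cdot,0)=L_* .
\end{equation}
Take $r$ so small that $r<\kappa$ and $U<1/K(r)$. For $|u|<1/(2\kappa)$, the curve $g(\{|z|=\kappa\})$ has winding number $-1$ about $u$, and
$$-\frac{zg'(z)}{g(z)-u}=1+\sum_{k\ge1}\Phi_k(u,1)z^k,\qquad |z|\le\kappa .$$
Cauchy's formula, \eqref{fH} and~\eqref{logf} therefore give
$$
L(u)=-\frac1{2\pi i}\oint_{|z|=\kappa}\frac{L(g(z))\,g'(z)}{g(z)-u}\,dz=-\sum_{k\ge1}r^{2k}\bar c_k\Phi_k(u,1).
$$
Since $c_k=O(\kappa^{-k})$, this identity extends to $|u|<U$. By~\eqref{fH}, $\bar c_k$ is the $k$-th Laurent coefficient of $L^\sharp\circ g^\sharp-\log(zg^\sharp)$. So this identity and its conjugate say that $(L,L^\sharp)$ is the fixed point for $\lambda\in\{1,-1\}$. The same argument applies to $G_r$ and $\lambda=0$. This proves~\eqref{ident}.

The functions $e^{X(0,\lambda)}-1$ and $(e^{X(u,\lambda)}-e^{X(0,\lambda)})/u$ are holomorphic in $\lambda$ and bounded by $Cr^2$. At $\lambda=1$ they equal $\alpha-1$ and $H(u)$. By the Schwarz lemma, a holomorphic function with $|\phi|\le M$ in $\{|\lambda|<\Lambda\}$ satisfies
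$$|\phi(1)-\phi(0)|\le\frac{2M}\Lambda,\qquad \Big|\frac{\phi(1)+\phi(-1)}2-\phi(0)\Big|\le\frac{2M}{\Lambda^2}.$$
The lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T1}]
For $n=1$ we have $|a_1(f)|\le1\le A_1(r)+Cr^2$, because $|f|=r$ on $\{|z|=r\}$.

Let $n\ge2$ and $r\le r_1$. Normalize $f$ and rotate it so that $h:=h(x_n)=\hat h(x_n)$. By Lemma~\ref{LHarnack}, $\eps\le Ch$. Put
$$b_*:=a_n(H_*\circ g_*),\qquad Z:=\alpha\,a_n(F),\qquad \beta:=a_n(H\circ g)-b_* .$$
By~\eqref{fH} and~\eqref{An}, $a_n(f)=Z+\beta+b_*$ and $b_*=A_n(r)-\alpha_rn>0$. We shall prove that
\begin{equation}\label{key}
|Z+\beta|^2\le\alpha_r^2|a_n(F)|^2+Cr^2n^2h .
\end{equation}
On the circle $|z|=x_n$ we have $|g|,|g_*|\le9/2$ and $|z|^{-n}\le4$. Hence $|\alpha-\alpha_r|+|\beta|\le Cr^2$ by Lemma~\ref{Lsmall}, which gives~\eqref{key} if $h>1/2$. Assume from now on that $h\le1/2$.

\smallskip
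\noindent\underline{Step 1}. We estimate $\beta$. On the circle $|z|=x_n$, Lemma~\ref{Lsmall} and Taylor's formula give
$$
H\circ g-H_*\circ g_*=(H-H_*)\circ g_*+(H_*'\circ g_*)\,v+O\big(r^2(|v|^2+\sqrt\eps\,|v|)\big).
$$
The mean of $|v|^2$ over this circle is at most $20\eps$. Thus $|\beta|\le Cr^2\sqrt\eps$, and the remainder contributes $O(r^2\eps)$ to $\beta$. The first term contributes $a_n((H^+-H_*)\circ g_*)=O(r^2\eps)$ to $\Re\beta$.

The function $H_*'\circ g_*=\sum_{j\in\Z}q_jz^j$ has real coefficients and is bounded by $Cr^2$ for $1/4\le|z|\le4$. So $|q_j|\le Cr^24^{-|j|}$. By Proposition~\ref{Pv}(b), the contribution of the second term to $\Re\beta$ is at most
$$\sum_{j\le n}|q_j|\,|\Re v_{n-j}|\le Cr^2nh\sum_{j\in\Z}4^{-|j|}x_n^{\,j-n}\le Cr^2nh$$
in absolute value. Altogether,
\begin{equation}\label{beta}
|\beta|\le Cr^2\sqrt h,\qquad|\Re\beta|\le Cr^2nh .
\end{equation}

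\noindent\underline{Step 2}. We estimate $Z$. We have $V(x_n)\le2h\le1$. By~\eqref{delta}, on the circle $|z|=x_n$,
$$|e^\delta-1|\le|\delta|e^{|\delta|}\le Cn\sqrt h .$$
The mean of $|K|$ over this circle is at most $n$, so $|a_n(F)-n|\le Cn^2\sqrt h$. With Lemma~\ref{Lsmall} this yields
$$|\Im Z|\le Cn^2\sqrt h,\qquad |Z|^2\le(\alpha_r^2+Cr^2h)\,|a_n(F)|^2\le Cn^2 .$$
These bounds and~\eqref{beta} imply~\eqref{key}, because
$$|Z+\beta|^2=|Z|^2+2\Re Z\,\Re\beta+2\Im Z\,\Im\beta+|\beta|^2 .$$

\noindent\underline{Step 3}. Now let $h$ be arbitrary. Since $|a_n(F)|\le n$ and $\alpha_r\ge1/2$ for small $r$, \eqref{key} gives
\begin{equation}\label{final}
|a_n(f)|\le b_*+\alpha_rn\Big(\frac{|a_n(F)|}n+C_1r^2h\Big)^{1/2}
\end{equation}
with an absolute constant $C_1$. Choose $r_0\le r_1$ so small that $C_1r_0^2\le c_0/2$.

If $n$ is even, the expression in parentheses is at most $1-c_0h/2$, by Theorem~\ref{Tstab}. Hence $|a_n(f)|\le A_n(r)$. Equality forces $h=0$, and then $\eps=0$, $F=K$ and $f=G_r$. The converse is clear. This proves (i).

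Let $n$ be odd. If $c_0h\ge2C_0n^{-4}$, the expression in parentheses is at most $1$. Otherwise it is at most $1+Cr^2n^{-4}$. This proves (ii).
\end{proof}

\subsection{Arbitrary annuli}

\begin{proof}[\bf Proof of Theorem~\ref{T2}(i)]
By~\eqref{crude}, $a_n(f)=\alpha a_n(F)+O(1)$ uniformly in $\cS_r$. So we must show that $|\alpha a_n(F)|\le\alpha_rn+o(n)$, uniformly in $f$. Put $V_0:=8+8\log(4/\alpha_r)$. If $\hat V(x_n)\ge V_0$, the required bound follows from~\eqref{far}. Otherwise we rotate $f$ so that $V(x_n)\le V_0$.

Fix an integer $p$ with $(p-1)/(p+1)>r$, and let $n$ be large. In this proof, constants may depend on $r$ and $p$. By~\eqref{delta}, $|F|\le Cn^{1/3}|K|$ on $\{|z|=x_n\}$. Put
$$m:=\lfloor n/p\rfloor,\qquad\lambda:=\frac nm\in[p,2p],\qquad y:=\frac{\lambda-1}{\lambda+1},\qquad\zeta(z):=\frac{z-y}{1-yz}.$$
Apply de Branges' theorem to the $m$-th coefficient of the Koebe transform of $F$ at $y$. Since $(1-y^2)K'(y)=\lambda^2$ and $|F'/F|\le K'/K$, we get
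\begin{equation}\label{transfer}
\Big|\frac1{2\pi i}\oint_{|z|=x_n}F(z)\frac{\zeta'(z)}{\zeta(z)^{m+1}}\,dz\Big|\le m(1-y^2)|F'(y)|\le\lambda n\frac{|F(y)|}{K(y)} .
\end{equation}

If $z=e^{-s}$ and $\zeta=e^{-\sigma}$, then $\tanh(\sigma/2)=\lambda\tanh(s/2)$. Hence $m\sigma=ns+O(n|s|^3)$ and $d\sigma/ds=\lambda+O(|s|^2)$ near $s=0$. On the circle $|z|=x_n$ we also have $|s|\ge1/n$ and $|\zeta|\ge1-C/n$. Therefore, on this circle,
$$\Big|\frac{z\zeta'(z)}{\zeta(z)^{m+1}}-\lambda z^{-n}\Big|\le C\min\{1,n|1-z|^3\}.$$
The integral of $|K|\min\{1,n|1-z|^3\}$ over the circle is $O(n^{1/3})$. So~\eqref{transfer} gives
$$|a_n(F)|\le n\frac{|F(y)|}{K(y)}+Cn^{2/3}.$$

By~\eqref{growth} and~\eqref{crude}, the latter applied to both $f$ and $G_r$, we have $|\alpha F(y)|\le\alpha_rK(y)+2r+8K(r)$. Since $K(y)\ge(p^2-1)/4$, it follows that
$$\limsup_{n\to\infty}\frac{B_n(r)}n\le\alpha_r+\frac{8r+32K(r)}{p^2-1}.$$
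It remains to let $p\to\infty$.
\end{proof}

\section{Evolution families and logarithmic area}\label{S5}

In this section we work in the annuli $\{1<|\zeta|<e^t\}$. Put $t_0:=\log(1/r)$ and $f_{t_0}(\zeta):=f(r\zeta)/f(r)$. Single-slit mappings are dense in $\cS$, and hence in $\cS_r$ by Lemma~\ref{Lweld}. So it suffices to prove Theorem~\ref{T3} when $f_{t_0}$ maps onto $\{|w|>1\}$ minus a Jordan arc going to $\infty$.

Erase the arc starting from its finite end. This produces conformal maps $f_t$, $t\ge t_0$, of $\{1<|\zeta|<e^t\}$ onto the growing domains, with $f_t(\T)=\T$ and $f_t(1)=1$. By the theorem of Komatu and Goluzin~\cite{Komatu,Goluzin}, there are a continuous unimodular function $\kappa$ and a continuous real function $\nu$ such that
\begin{equation}\label{KL}
\frac{\partial f_t(\zeta)}{\partial t}=\zeta f_t'(\zeta)\Big(\sum_{k\ne0}\frac{(\zeta/\kappa(t))^k}{\sinh kt}-i\nu(t)\Big).
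\end{equation}
The sum equals $\mathcal K_{e^{-t}}(e^{-t}\zeta/\kappa(t))-1$, where $\mathcal K_r$ is the Villat kernel. After the substitution $z=e^{-t}\zeta$, the maps $\varphi_{s,t}:=f_t^{-1}\circ f_s$ form an evolution family in the sense of~\cite{CDG1}. Its vector field is that of \cite[Theorem~5.6]{CDG1}, with a unit mass at $\kappa(t)$ on the outer circle; see also \cite[Section~7]{CDG1}.

Write $\zeta f_t'/f_t=\sum_{k\in\Z}d_k(t)\zeta^k$. Then $d_0=1$ and $d_{-k}=\bar d_k$. Koebe's quarter theorem, applied in $\{e^{-t}<|\zeta|<e^t\}$, bounds $\zeta f_t'/f_t$ on the circle $|\zeta|=e^{t-\sigma}$ for each $\sigma\in(0,t_0)$. Hence
\begin{equation}\label{dk}
|d_k(t)|\le C(\sigma)e^{-|k|(t-\sigma)},\qquad t\ge t_0 .
\end{equation}
Define
$$Y_m(t):=\sum_{j\in\Z}d_j(t)\kappa(t)^j\sech\big((j-m)t\big),\qquad m\in\Z .$$
An asterisk will mark the objects attached to $G_r$. In that case $\kappa\equiv-1$, $\nu\equiv0$, and $d_k^*(t)=\sech kt$ by~\eqref{ckG}.

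\begin{lemma}\label{LY}
For all $m\in\Z$ and $t\ge t_0$ we have $|Y_m(t)|\ge|Y_m^*(t)|$.
\end{lemma}

\begin{proof}
For $m\ne0$,
$$Y_m^*=\frac1{\sinh mt}\sum_{j\in\Z}(-1)^j\big(\tanh jt-\tanh(j-m)t\big)=0 .$$
Indeed, for odd $m$ the terms with indices $j$ and $m-j$ cancel. For even $m$, the differences summed over even $j$, or over odd $j$, telescope to the same value $m$.

For $m=0$ we use the functions
$$p_t(\theta):=\sum_{j\in\Z}\frac{e^{ij\theta}}{\cosh jt},\qquad q_t(\theta):=\sum_{k\ge1}\frac{k\cos k\theta}{\sinh kt}.$$
Let $\operatorname{dn}$ be the Jacobi function with nome $e^{-t}$, rescaled to have period $2\pi$. Then $p_t$ is a positive multiple of $\operatorname{dn}$, and $q_t$ is a positive multiple of $\operatorname{dn}^2$ plus a constant \cite[\S22.11]{NIST}. So both functions are even and decreasing on $[0,\pi]$, and $p_t>0$.

Fix $s\ge t_0$ and an arc $J\subset\T$. Let $J_*$ be the arc of the same length centered at $-1$. We claim that
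\begin{equation}\label{arcs}
|f_s(J)|\ge|f_s^*(J_*)|,
\end{equation}
where $|\cdot|$ denotes length. Let $a(t)$ be half the length of $\varphi_{s,t}(J)$, and let $\kappa(t)e^{i\phi(t)}$ be the midpoint of this arc. The characteristic equation of~\eqref{KL} gives
$$\dot a=-\int_{\phi-a}^{\phi+a}q_t(\theta)\,d\theta\ge-\int_{-a}^{a}q_t(\theta)\,d\theta .$$
For the Gr\"otzsch family and the arc $J_*$ there is equality. Hence $a(t)\ge a_*(t)$ for all $t\ge s$. By~\eqref{dk}, $|f_t'|\to1$ uniformly on $\T$. So $2a(t)\to|f_s(J)|$ as $t\to\infty$, and likewise for $a_*$. This proves~\eqref{arcs}.

On $\T$ we have $\zeta f_t'/f_t=|f_t'|$. Therefore
$$
Y_0(t)=\frac1{2\pi}\int_{-\pi}^\pi|f_t'(\kappa e^{i\theta})|\,p_t(\theta)\,d\theta
=p_t(\pi)+\frac1{2\pi}\int_0^\pi|p_t'(a)|\,|f_t(J_a)|\,da,
$$
where $J_a$ is the arc of length $2a$ centered at $\kappa(t)$. By~\eqref{arcs}, $Y_0\ge Y_0^*>0$.
\end{proof}

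\begin{proof}[\bf Proof of Theorem~\ref{T3}]
Following de Branges, we differentiate a quadratic functional with time-dependent weights. For $0<y<2t$ put
$$b(y,t):=\sum_{m\in\Z}e^{my}(1-\tanh mt),\qquad S(y,t):=\sum_{m\in\Z}e^{my}\sech^2mt .$$
Let $y(t)$ solve $\dot y=S/b$ with $y(t_0)=2\log(\rho/r)\in(0,2t_0)$. Then $y$ increases, and $u:=2t-y$ satisfies
$$\dot u=\frac{\sum_me^{my}(1-\tanh mt)^2}{\sum_me^{my}(1-\tanh mt)}\ge\frac1{1+2/(e^u-1)}=\tanh\frac u2 .$$
Here we used $1-\tanh mt\ge1$ for $m\le0$, and $1-\tanh mt\le2e^{-2mt}$ for $m\ge1$. So the solution exists for all $t\ge t_0$, and $u$ increases to $+\infty$.

Define
$$E(t):=\sum_{k\ne0}\frac{\sinh ky(t)}k\,|d_k(t)|^2 .$$
By Parseval's formula, the two integrals in the theorem are $\pi E(t_0)$ and $\pi E^*(t_0)$. Use~\eqref{dk} with $2\sigma<u(t_0)$. It shows that $E(t)$ and $E^*(t)$ tend to $0$ as $t\to\infty$, and that all the series below converge absolutely and locally uniformly in $t$.

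By~\eqref{KL},
$$\dot d_k=k\sum_{j\ne k}\frac{d_j\kappa^{j-k}}{\sinh(k-j)t}-ik\nu d_k .$$
With $e_k:=d_k\kappa^k$, symmetrization in $j$ and $k$ gives
\begin{equation}\label{Edot}
\dot E+\dot y=\sum_{k\in\Z}\dot y\,|e_k|^2\cosh ky+\sum_{j\ne k}\frac{\sinh ky-\sinh jy}{\sinh(k-j)t}\,e_j\bar e_k .
\end{equation}

The matrix of this form is a Gram matrix. Indeed, shifting the summation index gives
$$\sum_me^{\pm my}\big(\tanh(k-m)t\pm1\big)=\pm\,b\,e^{\pm ky}.$$
Hence
$$\sum_m\cosh my\,\big(\tanh(k-m)t-\tanh(j-m)t\big)=b\,(\sinh ky-\sinh jy).$$
The subtraction formula for $\tanh$, and the same shift in the case $j=k$, now yield
$$
\frac1b\sum_m\frac{\cosh my}{\cosh(k-m)t\,\cosh(j-m)t}=
\begin{cases}
\dfrac{\sinh ky-\sinh jy}{\sinh(k-j)t},&j\ne k,\\[2ex]
(S/b)\cosh ky,&j=k.
\end{cases}
$$
Since $\dot y=S/b$, the right side of~\eqref{Edot} equals $b^{-1}\sum_m|Y_m|^2\cosh my$. The same holds for the Gr\"otzsch family. Subtracting and integrating, we obtain
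\begin{equation}\label{sos}
E^*(t_0)-E(t_0)=\int_{t_0}^\infty\sum_{m\in\Z}\frac{\cosh my(t)}{b(y(t),t)}\big(|Y_m(t)|^2-|Y_m^*(t)|^2\big)\,dt .
\end{equation}
By Lemma~\ref{LY}, this is non-negative.
\end{proof}

\section{Examples}\label{S6}

We prove Theorem~\ref{T2}(ii),(iii) by adding a short cross-cut to the slit of $G_r$. In this section, constants may depend on $r$.

Put $\omega:=G_r/r$, $X:=\omega+1/\omega$ and $\xi_0:=-P-1/P$. Then $X$ maps $\An_r$ onto the complement of $(-\infty,\xi_0]\cup[-2,2]$. For $\tau>0$ and $\xi\le\xi_0-\tau$, let
$$\Phi(X):=p\sqrt{(X-\xi)^2-\tau^2}+q .$$
Here the root is asymptotic to $X$ at infinity, and the real numbers $p,q$ are determined by $\Phi(\pm2)=\pm2$. The function $\Phi$ is univalent outside $[\xi-\tau,\xi+\tau]$ and maps $[-2,2]$ onto itself. Define $\omega_\tau$ by
$$\omega_\tau+1/\omega_\tau=\Phi(X),\qquad|\omega_\tau|>1 .$$
Then $r\omega_\tau\in\cS_r$. Put $\sigma:=\tau^2/(2\xi^2-8)$. For bounded $\xi$, small $\tau$ and $|X-\xi|\ge2\tau$,
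\begin{equation}\label{Phi}
\Phi(X)=X-\sigma\frac{X^2-4}{X-\xi}+O\big(\tau^4(1+|X|+|X-\xi|^{-3})\big).
\end{equation}
Hence, for fixed $\xi<\xi_0$ and locally uniformly in $\An_r$,
\begin{equation}\label{var}
\omega_\tau=\omega-\sigma W_\xi+O(\tau^4),\qquad W_\xi:=\frac{\omega(\omega^2-1)}{\omega^2-\xi\omega+1}.
\end{equation}

We compute $a_n(W_\xi)$ from~\eqref{res}. Write $\xi=\omega_0+1/\omega_0$, where $\omega_0=\omega_0(\theta):=\omega(e^{i\theta})$ and $0<\theta<\pi$. Then
$$W_\xi=\omega+\xi+\frac{\omega_0^2}{\omega-\omega_0}+\frac{\omega_0^{-2}}{\omega-1/\omega_0}.$$
The poles that occur in~\eqref{res} are $1$, $e^{\pm i\theta}$ and $r^{-2}e^{\pm i\theta}$. Using~\eqref{sym}, we find
$$(1-r^{4n})\,a_n(W_\xi)=\frac{\alpha_rn}r-\frac{2(\omega_0^2-r^{2n})\sin n\theta}{\omega_0'(\theta)} .$$
Comparing zeros and poles gives $(z\omega')^2=(4r/\alpha_r)\,\omega(\omega+P)(\omega+1/P)$. Hence $\omega_0'(\pi-\phi)\sim2r(P^2-1)\phi/\alpha_r$ as $\phi\to0$. Thus, for $\theta=\pi-\phi$,
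\begin{equation}\label{tip}
a_n(rW_\xi)=A_n(r)\Big(1+(-1)^n\,\frac{P^2-r^{2n}}{P^2-1}\,\frac{\sin n\phi}{n\phi}\,\big(1+o(1)\big)\Big),
\end{equation}
where $o(1)\to0$ as $\phi\to0$, uniformly in $n\ge1$.

\begin{example}[Odd indices]
Let $n$ be odd. Letting $\phi\to0$ in~\eqref{tip}, we get
$$a_n(rW_{\xi_0})=-A_n(r)\frac{1-r^{2n}}{P^2-1}\le-cn .$$
Consider the circle $|z|=\max\{1-1/n,(1+r)/2\}$. On it, $|z|^{-n}\le C$, $|\omega|\ge1+c$, and
$$|X-\xi_0|\ge c|1+z|^2\ge cn^{-2}.$$
Take $\tau=c_1n^{-2}$, with $c_1$ small, and $\xi=\xi_0-\tau$. Then~\eqref{Phi} gives, on this circle,
$$\omega_\tau=\omega-\frac{\tau^2}{2\xi_0^2-8}\,W_{\xi_0}+O\big(\tau^3(|\omega|+|1+z|^{-4})\big).$$
The mean of $|\omega|+|1+z|^{-4}$ over the circle is $O(n^3)$. Therefore
$$|a_n(r\omega_\tau)|\ge A_n(r)+c\tau^2n-C\tau^3n^3=A_n(r)+c_1^2(c-Cc_1)n^{-3}.$$
Choosing $c_1$ small, independently of $n$, proves Theorem~\ref{T2}(ii).
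\end{example}

\begin{example}[Thin annuli]
By the monotonicity of the conformal modulus, $P(r)$ decreases in $r$. By~\eqref{P},
$$P(1/3)\le\frac34\Big(\frac{(1+3^{-2})(1+3^{-6})}{1+3^{-4}}\Big)^4<1.1 .$$
So for $r\ge1/3$ we have $P^2/(P^2-1)>5>3\pi/2$. Take $\phi=3\pi/(2n)$ in~\eqref{tip}. Then $a_n(W_\xi)<0$ for all large even $n$. For each such $n$, \eqref{var} gives $|a_n(r\omega_\tau)|>A_n(r)$ when $\tau$ is small. This proves Theorem~\ref{T2}(iii).
\end{example}

\section{Comments on the remaining questions}\label{S7}

Formula~\eqref{tip} explains the role of parity. In the disk, where $P=\infty$, the factor in front of $\sin n\phi/(n\phi)$ is $(-1)^n$. So forking the slit at its tip does not change an odd coefficient to first order. In every annulus the modulus of this factor exceeds $1$, and the fork increases the odd coefficients. For even $n$ there is a margin, which is lost as the annulus becomes thin.

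Three questions remain open. First, we have not computed $r_0$. The proof of Theorem~\ref{T1} is effective, but it would give a very small value, while Theorem~\ref{T2}(iii) shows only that $r_0<1/3$. Second, we do not know whether $B_n(r)-A_n(r)=O(n^{-3})$ for every $r\in(0,1)$. Third, we have not identified the extremal functions for odd $n\ge3$.

\begin{thebibliography}{99}

\bibitem{AB} D. Aharonov and D. Bshouty, \emph{A problem of Bombieri on univalent functions}, arXiv:1607.03708.

\bibitem{AD} V. V. Andreev and P. L. Duren, \emph{Inequalities for logarithmic coefficients of univalent functions and their derivatives}, Indiana Univ. Math. J. 37 (1988), 721--733.

\bibitem{Bombieri} E. Bombieri, \emph{On the local maximum property of the Koebe function}, Invent. Math. 4 (1967), 26--67.

\bibitem{dB} L. de Branges, \emph{A proof of the Bieberbach conjecture}, Acta Math. 154 (1985), 137--152.

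\bibitem{CH} S.-Y. A. Chang and F. Hang, \emph{Improved Moser--Trudinger--Onofri inequality under constraints}, arXiv:1909.00431.

\bibitem{CDG1} M. D. Contreras, S. D\'{\i}az-Madrigal and P. Gumenyuk, \emph{Loewner Theory in annulus I: evolution families and differential equations}, arXiv:1011.4253.

\bibitem{CDG2} M. D. Contreras, S. D\'{\i}az-Madrigal and P. Gumenyuk, \emph{Loewner Theory in annulus II: Loewner chains}, arXiv:1105.3187.

\bibitem{DE} A. Douady and C. J. Earle, \emph{Conformally natural extension of homeomorphisms of the circle}, Acta Math. 157 (1986), 23--48.

\bibitem{Dubinin} V. N. Dubinin, \emph{Bounded holomorphic functions in a circular annulus}, St. Petersburg Math. J. 36 (2025), 785--797.

\bibitem{Duren} P. L. Duren, \emph{Univalent Functions}, Springer, New York, 1983.

\bibitem{DS} P. L. Duren and M. Schiffer, \emph{A variational method for functions schlicht in an annulus}, Arch. Rational Mech. Anal. 9 (1962), 260--272.

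\bibitem{Goluzin} G. M. Goluzin, \emph{On the parametric representation of functions univalent in a ring} (in Russian), Mat. Sbornik N.S. 29(71) (1951), 469--476.

\bibitem{Huckemann} F. Huckemann, \emph{Extremal elements in certain classes of conformal mappings of an annulus}, Acta Math. 118 (1967), 193--221.

\bibitem{Komatu} Y. Komatu, \emph{Untersuchungen \"uber konforme Abbildung von zweifach zusammenh\"angenden Gebieten}, Proc. Phys.-Math. Soc. Japan (3) 25 (1943), 1--42.

\bibitem{Kubo} T. Kubo, \emph{Symmetrization and univalent functions in an annulus}, J. Math. Soc. Japan 6 (1954), 55--67.

\bibitem{Loewner} K. L\"owner, \emph{Untersuchungen \"uber schlichte konforme Abbildungen des Einheitskreises. I}, Math. Ann. 89 (1923), 103--121.

\bibitem{NS} Z. Nehari and B. Schwarz, \emph{On the coefficients of univalent Laurent series}, Proc. Amer. Math. Soc. 5 (1954), 212--217.

\bibitem{NIST} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge Univ. Press, 2010.

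\bibitem{OPS} B. Osgood, R. Phillips and P. Sarnak, \emph{Extremals of determinants of Laplacians}, J. Funct. Anal. 80 (1988), 148--211.

\bibitem{Prokhorov} D. V. Prokhorov, \emph{Even coefficient estimates for bounded univalent functions}, Ann. Polon. Math. 58 (1993), 267--273.

\bibitem{Weinstein} L. Weinstein, \emph{The Bieberbach conjecture}, Internat. Math. Res. Notices 1991, no. 5, 61--64.

\bibitem{Zhang} T. Zhang, \emph{Proof of the Zalcman conjecture}, arXiv:2612.08910.

\end{thebibliography}

\end{document}
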